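\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,graphicx,cite}
\usepackage[unicode=true]{hyperref}
\areaset{158mm}{238mm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\kR}{\widehat\kappa_R}
\newcommand{\kP}{\widehat\kappa_{\mathscr P}}
\newcommand{\rk}{r^{\mathrm{5d}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\title{Weights of 6d Little String Theories,\\ T-duality and the $\kappa$-theorem}
\author{Claude}
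\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We attach to a six-dimensional little string theory (LST) a list of positive integers, its weights. Their number is the 5d rank plus one and their sum is the 2-group structure constant $\kR$. We prove that every geometric T-duality, twisted or not, preserves the whole list. This gives infinitely many pairs of LSTs that share the previously proposed invariants but are not T-dual. We also prove that the weights of a heterotic LST cannot increase along any Higgs branch flow given by a complex structure deformation, which refines the conjectured monotonicity of $\kR$. Finally we determine all T-dualities within two infinite families of geometries, and find dualities between $E_8\times E_8$ instantons on different orbifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Two different little string theories (LSTs) can become the same theory on a circle \cite{Seiberg}. F-theory provides a large supply of LSTs \cite{BDHMRV} and a geometric description of this T-duality: the two theories come from two genus-one fibrations of one Calabi-Yau threefold, taken up to flops \cite{AM,BDHMRV}. It is much harder to tell from two tensor branch quivers whether such a threefold exists.

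\medskip

Del Zotto and Ohmori \cite{DZO} proposed to test this with the 2-group symmetry found in \cite{CDI}. They expressed its structure constants $\kR$ and $\kP$ in terms of the quiver, argued on symmetry grounds that these must agree for T-dual theories, and checked the agreement in examples. Many more families have since been checked \cite{DLO1,DLO2,AOR1,BOR,AOR2}, and the list of invariants in use has grown to
\begin{equation}\label{eq:known}
\kP,\qquad \kR,\qquad \rk,\qquad \mathrm{rank}(\ff),\qquad \mathcal D^{(1)}_{\mathrm{5d}} .
\end{equation}
The last three are the dimension of the 5d Coulomb branch, the flavor rank and the finite 1-form symmetry of the 5d theory. Ahmed, Baume and Oehlmann \cite{ABO} ask whether such invariants suffice for T-duality, and report that they know of no counterexample. A second open problem is the \emph{$\kappa$-theorem}: Del Zotto, Liu and Oehlmann \cite{DLO1} conjectured that $\kR$ decreases along Higgs branch flows. This has been shown for families of heterotic ALE instantons from their explicit quivers \cite{LM,ABO}.

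\medskip

We address both problems by splitting $\kR$ into summands that are separately meaningful. Let $N_I$ be the little string (LS) charge of the $I$-th tensor node and $d^\vee_{I,a}$ the affine comarks of its gauge algebra. We call the products $N_Id^\vee_{I,a}$, listed with repetitions and without order, the \emph{weights} of the LST.

\smallskip

\noindent\textbf{Results:}
\begin{itemize}
\item Every geometric T-duality preserves the weights. The matching of $\kR$ and $\rk$ follows in general, also in the presence of twists.
\item The invariants \eqref{eq:known} are not sufficient. Infinitely many pairs of $\mathrm{Spin}(32)/\ZZ_2$ instanton theories agree in all of them and have different weights.
\item Along a geometric Higgs branch flow, the number of weights $\geq w$ cannot increase, for any $w$. Hence $\kR$ drops by at least as much as $\rk$. This holds for all heterotic LSTs, and for the other LSTs if the base has no multiple fiber.
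\item For LSTs with $\kP=0$ and no multiple fiber, the only untwisted T-dualities are the fiber-base exchange and those of \cite{HIR,BHIR}. This settles a case left open in \cite{DZO}.
\item The geometries \eqref{eq:inose} of $N>2k$ instantons of the $E_8\times E_8$ string on $\CC^2/\ZZ_k$ are classified up to T-duality by $k(N-k)$ and $\gcd(k,N)$.
\end{itemize}
The first three rest on one observation: the weights are the multiplicities of the components of a degenerate K3 or abelian surface. The description of LSTs by such degenerations is taken from \cite{AM,BDHMRV,DLO2,BOR}.

\medskip

Section \ref{sec:review} fixes the geometric setting and section \ref{sec:weights} derives the formula for the weights. Section \ref{sec:T} proves their invariance and gives examples and counterexamples. Higgs branch flows are treated in section \ref{sec:higgs}, the two classifications in section \ref{sec:class}, and twists in section \ref{sec:twist}. Two longer proofs are in the appendices.

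\medskip

\noindent\textbf{Scope.} Our theorems concern Calabi-Yau geometries, and we use the standard F-theory and M-theory dictionary to read them as statements about LSTs. T-duality always means geometric T-duality, as in \cite{DZO}. Frozen singularities are not considered.

\section{LSTs from degenerations: a short review}\label{sec:review}

By an \textbf{LST geometry} we mean a projective morphism $f\colon X\to\Delta$ with connected fibers, where $\Delta$ is a disc with coordinate $t$ and $X$ is a threefold with $K_X\sim0$ and at worst terminal singularities. We are free to shrink $\Delta$. The general fiber $F$ is smooth with trivial canonical class, so it is a K3 or an abelian surface. Write the central fiber as
\begin{equation}\label{eq:fiber}
f^*(0)=e\sum_{i} m_i\,S_i,\qquad \gcd(m_i)=1,
\end{equation}
with $S_i$ distinct prime divisors. The fiber is \emph{multiple} if $e>1$. In M-theory the $S_i$ give the vector multiplets of the 5d theory, except that the combination \eqref{eq:fiber} is not dynamical. There are therefore $\rk+1$ of them.

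\medskip

For the untwisted reduction of a 6d LST, $f$ factors as
\begin{equation}
X\xrightarrow{\ \pi\ }\cS\xrightarrow{\ \phi\ }\Delta .
\end{equation}
Here $\cS$ is the smooth F-theory base on the full tensor branch, and $X$ is a crepant partial resolution of a Weierstrass model over $\cS$. As usual we require all fibers of $\pi$ to be curves. The components $\Sigma^I$ of $\phi^{-1}(0)$ are the tensor nodes. They carry gauge algebras $\fg_I$, possibly trivial, and have Dirac pairing $\eta^{IJ}=-\Sigma^I\cdot\Sigma^J$. The LS charge $(N_I)$ is the primitive positive null vector of $\eta$, so $\phi^*(0)$ is an integer multiple of $\Sigma^0=\sum_IN_I\Sigma^I$.

The general fiber $C$ of $\phi$ has genus zero or one. In the first case the LST is called heterotic, or of type $\mathcal O$. Then $\phi$ has a section and $\phi^*(0)=\Sigma^0$. In the second case it is of type $\cK$, and blowing down $(-1)$-curves leaves a Kodaira configuration \cite{BDHMRV}. The structure constants are \cite{DZO}
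\begin{equation}\label{eq:kappa}
\kR=\sum_I N_I\,h^\vee_{\fg_I},\qquad \kP=-K_\cS\cdot\Sigma^0 ,
\end{equation}
with $h^\vee=1$ for a trivial algebra. When the $\Sigma^I$ are smooth rational curves, adjunction turns the second formula into the more familiar $\kP=\sum_IN_I(2-\eta^{II})$.

\medskip

\noindent\textbf{T-duality.} We call two LST geometries \textbf{T-dual} if there is a bimeromorphic map $X\dashrightarrow X'$ that is an isomorphism in codimension one and matches the central fibers. It need not respect any genus-one fibration. Every sequence of flops is such a map, and for $\QQ$-factorial models the converse holds \cite{Kollar}, so this is the notion used in \cite{DZO}. Any bimeromorphic map over $\Delta$ between LST geometries is a T-duality, because both sides are relative minimal models \cite[Theorem 3.52]{KM}.

\section{Weights and the 2-group structure constants}\label{sec:weights}

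We define the \textbf{weights} of an LST geometry to be the unordered list $\mathbf m=\{m_i\}$ of \eqref{eq:fiber}. Exponents will denote repetitions, so that $1^2\,2$ stands for $\{1,1,2\}$. We now compute $\mathbf m$ from the quiver in the untwisted case.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
$\fg$ & $\fsu(k)$ & $\fso(2k)$ & $\fe_6$ & $\fe_7$ & $\fe_8$\\ \hline
$d^\vee$ & $1^k$ & $1^4\,2^{k-3}$ & $1^3\,2^3\,3$ & $1^2\,2^3\,3^2\,4$ & $1\;2^2\,3^2\,4^2\,5\;6$
\end{tabular}

\medskip
\begin{tabular}{c|ccccc}
$\fg$ & trivial & $\fsp(k)$ & $\fso(2k+1)$ & $\fg_2$ & $\ff_4$\\ \hline
$d^\vee$ & $1$ & $1^{k+1}$ & $1^3\,2^{k-2}$ & $1^2\,2$ & $1^2\,2^2\,3$
\end{tabular}
\caption{Affine comarks. Each list has $\mathrm{rank}(\fg)+1$ entries with sum $h^\vee_\fg$.}\label{tab:comarks}
\end{table}

Since the fibers of $\pi$ are curves, each $S_i$ maps onto some $\Sigma^I$. The divisors over $\Sigma^I$ correspond to the monodromy orbits of components of the Kodaira fiber over a general point of $\Sigma^I$. Restricting to a small disc transverse to $\Sigma^I$ shows that such a divisor occurs in $\pi^*\Sigma^I$ with the multiplicity that any one component in its orbit has in the Kodaira fiber.

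For a split fiber these multiplicities are the affine marks of a simply laced algebra, which equal its comarks. For the other fibers of Tate's algorithm \cite{Tate} the orbits are as follows.
\begin{itemize}
\item For $I_{2k}$ and $I_{2k+1}$ a reflection of the cycle leaves $1^{k+1}$, and for $IV$ it leaves $1^2$. The algebras are $\fsp(k)$ and $\fsp(1)$.
\item For $I_n^*$ the exchange of two end components leaves $1^3\,2^{n+1}$, with algebra $\fso(2n+7)$.
\item For $I_0^*$ a transitive permutation of three end components leaves $1^2\,2$, with algebra $\fg_2$.
\item For $IV^*$ the exchange of two legs leaves $1^2\,2^2\,3$, with algebra $\ff_4$.
\end{itemize}
Comparing with table \ref{tab:comarks}, we have $\pi^*\Sigma^I=\sum_ad^\vee_{I,a}S_{I,a}$ in every case. Hence $f^*(0)$ is a multiple of $\sum_{I,a} N_Id^\vee_{I,a}S_{I,a}$. This divisor is primitive, because $\gcd(N_I)=1$ and every list of comarks contains a $1$. Therefore $\phi^*(0)=e\,\Sigma^0$ and
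\begin{equation}\label{eq:main}
\boxed{\phantom{\Bigg|}\mathbf m=\{N_I\,d^\vee_{I,a}\}_{I,a},\qquad \kR=\sum_i m_i,\qquad \kP=\chi(\mathcal O_F).\ }
\end{equation}
For the last equality, note that $F\to C$ is an elliptic surface with Weierstrass line bundle $-K_\cS|_C$. So $\chi(\mathcal O_F)=-K_\cS\cdot C=e\,\kP$. For type $\mathcal O$ we have $e=1$, and for type $\cK$ both sides vanish.

\medskip

\noindent\textbf{Remarks:}
\begin{enumerate}
\item The little string is an M5 brane on $\sum_i m_iS_i$. Thus $\kR$ counts the elementary 5d strings of which it is made, and $\mathbf m$ records how many there are of each kind.
\item If all weights are $1$ or $2$, then $\mathbf m$ is determined by $\rk$ and $\kR$. New information can appear once some weight is at least $3$.
\end{enumerate}

\section{Weights and T-duality}\label{sec:T}

\subsection{Invariance}

\begin{theorem}\label{thm:T}
T-dual LST geometries have the same weights and isomorphic general fibers. In particular, two LSTs related by an untwisted T-duality have the same list $\{N_Id^\vee_{I,a}\}$, the same $\kR$ and the same $\kP$.
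\end{theorem}

\begin{proof}
The coordinate $t'$ of $\Delta'$ pulls back to a holomorphic function on $X$ outside codimension two, which extends because $X$ is normal. It is constant on the compact connected fibers of $f$, so $t'=h(t)$ with $h(0)=0$. By symmetry $h$ is invertible, so $t'/t$ is a unit near $0$. The duality gives a bijection $S_i\leftrightarrow S_i'$ and is an isomorphism at the general point of each $S_i$. Hence
\begin{equation}
e\,m_i=\mathrm{ord}_{S_i}(t)=\mathrm{ord}_{S'_i}(t')=e'\,m_i' ,
\end{equation}
and primitivity gives $m_i=m'_i$. The general fibers are bimeromorphic minimal surfaces of Kodaira dimension zero, so they are isomorphic. The rest follows from \eqref{eq:main}.
\end{proof}

By \eqref{eq:main} the weights depend only on the quiver. So the test does not depend on which geometry is chosen to realize an LST, and it applies to chains of dualities as well.

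\subsection{Two checks}

\noindent\textbf{M5 branes on $S^1\times\CC^2/\Gamma$.} Take $K$ branes and $\Gamma$ of type $E_6$. One quiver is a loop of $K$ copies of $1,3,1,6$, with algebras $\varnothing,\fsu(3),\varnothing,\fe_6$ and LS charge $(3,2,3,1)$. The four nodes contribute $3$, $2^3$, $3$ and $1^3\,2^3\,3$, so $\mathbf m=1^{3K}\,2^{6K}\,3^{3K}$. The dual quiver is the affine $E_6$ diagram with algebras $\fsu(d_IK)$ and $N_I=d_I$, where $d_I$ are the marks. It gives the same list.

\medskip

\noindent\textbf{Heterotic instantons on $E_6$.} We use the quivers for $N\geq10$ instantons from \cite{AM,DZO}. On the $\mathrm{Spin}(32)/\ZZ_2$ side we find
\begin{equation}
\begin{array}{c|ccccc}
\fg_I&\fsp(N)&\fso(4N-16)&\fsp(3N-24)&\fsu(4N-32)&\fsu(2N-16)\\
N_I&1&1&3&2&1\\
\text{weights}&1^{N+1}&1^4\,2^{2N-11}&3^{3N-23}&2^{4N-32}&1^{2N-16}
\end{array}
\end{equation}
The $E_8\times E_8$ side has two tails $1,2,2,3,1,5$, each contributing $1^8\,2^4\,3$. Between them are $N-8$ links $1,3,1$, each contributing $2^3\,3^2$, and $N-9$ nodes $\fe_6$, each contributing $1^3\,2^3\,3$. Both sides add up to
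\begin{equation}
\mathbf m=1^{3N-11}\;2^{6N-43}\;3^{3N-23}.
\end{equation}
This refines the values $\rk=12N-78$ and $\kR=24N-166$ of \cite{DZO}.

\subsection{The known invariants are not sufficient}\label{sec:counter}

Consider the chain $1,4,1,4,1,4,1$ with one more $(-1)$-curve attached to its middle node. This is the base for $\mathrm{Spin}(32)/\ZZ_2$ instantons on an $E_7$ singularity \cite{AM,BI,ABO}. For $n\geq2$ we define two theories on it, with the attached curve in the last column:
\begin{equation}
\scalebox{0.88}{$
\begin{array}{c|ccccccc|c}
\eta^{II}&1&4&1&4&1&4&1&1\\
N_I&1&1&3&2&3&1&1&2\\ \hline
\mathcal A_n&\fsp_n&\fso_{4n+12}&\fsp_{3n+2}&\fso_{8n+12}&\fsp_{3n+2}&\fso_{4n+12}&\fsp_n&\fsp_{2n}\\
\text{flavor}&\fso_4&\fsp_2&&&&\fsp_2&\fso_4&\fso_4\\ \hline
\mathcal B_n&\fsp_{n+2}&\fso_{4n+14}&\fsp_{3n+4}&\fso_{8n+12}&\fsp_{3n+1}&\fso_{4n+8}&\fsp_{n-1}&\fsp_{2n-1}\\
\text{flavor}&\fso_{10}&&\fso_6&&&&\fso_4&
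\end{array}$}
\end{equation}
Anomaly cancellation gives $\fsp_k$ on a $(-1)$-curve the flavor algebra $\fso_{4k+16}$, and $\fso_k$ on a $(-4)$-curve the flavor algebra $\fsp_{k-8}$. Subtracting the part gauged by the neighbors leaves the algebras shown. The two theories correspond to two choices of holonomy at infinity.

All the invariants \eqref{eq:known} agree. Both theories have seven dynamical tensors and gauge rank $18n+22$. The bifundamentals are half-hypermultiplets, so there are no abelian flavor factors. For both we find
\begin{equation}
\kP=2,\qquad \kR=48n+62,\qquad \rk=18n+29,\qquad \mathrm{rank}(\ff)=10 .
\end{equation}
The group $\mathcal D^{(1)}_{\mathrm{5d}}$ is built from the torsion of the defect group and the 6d 1-form symmetry \cite{BOR}. The former is trivial for type $\mathcal O$ \cite{DZO}. The latter consists of the central elements that act trivially on hypermultiplets and strings \cite{BSN}. Each quiver is connected and has a flavored node, so such an element acts trivially on every fundamental and vector representation. This leaves one $\ZZ_2$ in each of the three Spin groups. The strings of the three outer $(-1)$-curves carry spinor charge under the adjacent Spin group and break these factors. So $\mathcal D^{(1)}_{\mathrm{5d}}$ is trivial for both theories.

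On the other hand, \eqref{eq:main} gives
\begin{equation}
\begin{aligned}
\mathbf m(\mathcal A_n)&=1^{2n+10}\;2^{6n+11}\;3^{6n+6}\;4^{4n+3},\\
\mathbf m(\mathcal B_n)&=1^{2n+11}\;2^{6n+9}\;3^{6n+7}\;4^{4n+3}.
\end{aligned}
\end{equation}
By Theorem \ref{thm:T}, no geometry for $\mathcal A_n$ is T-dual to a geometry for $\mathcal B_n$. This answers the question of \cite{ABO} in the negative.

\section{A constraint on Higgs branch flows from the weights}\label{sec:higgs}

In F-theory one moves onto the Higgs branch by contracting $X$ to a singular threefold $Y_0$ and deforming its complex structure. A typical $Y_0$ is the Weierstrass model over the blown-down base. The central fiber may split under the deformation, and the infrared theory then has several LST factors.

We formalize this as follows, taking $\Delta$ and the parameter space $B$ to be smooth algebraic curves with local coordinates $t$ and $s$. A \textbf{geometric Higgs flow} is a projective morphism $\cY\to\Delta\times B$ with connected fibers, such that $\cY$ is flat over $B$ and each threefold $Y_s$ has canonical singularities and trivial canonical class. The ultraviolet geometry $X$ is a crepant terminal model of $Y_0$. The infrared geometries are the germs of a crepant terminal model of $Y_s$, for general $s$, at distinct points $t_1(s),\dots,t_P(s)$ that tend to $0$ with $s$.

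\begin{theorem}\label{thm:higgs}
Consider a geometric Higgs flow whose ultraviolet central fiber is not multiple. Let $\{m_j\}$ be the ultraviolet weights and $\{m_{p,i}\}_i$ the weights of the $p$-th infrared factor.
\begin{itemize}
\item[(a)] For each $p$ there is an injective map $i\mapsto j(i)$ with $m_{p,i}\leq m_{j(i)}$.
\item[(b)] Delete any one weight from each infrared factor. On the set of all remaining pairs $(p,i)$ there is an injective, non-surjective map $(p,i)\mapsto j(p,i)$ with $m_{p,i}\leq m_{j(p,i)}$.
\end{itemize}
\end{theorem}

The proof is in appendix \ref{app:higgs}. It uses no classification of quivers or of flows. The hypothesis on the central fiber holds for every untwisted heterotic LST, whether or not it describes ALE instantons.

\medskip

Part (a) says that the number of weights $\geq w$ does not increase, for every $w$. The map $j$ misses $\rk_{\rm UV}-\rk_{\rm IR}$ ultraviolet weights, each at least $1$. For each infrared factor we therefore get
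\begin{equation}\label{eq:kthm}
\kR^{\rm UV}-\kR^{\rm IR}\ \geq\ \rk_{\rm UV}-\rk_{\rm IR}\ \geq\ 0 ,
\end{equation}
and $\kR$ decreases strictly unless the whole list of weights is unchanged. This is the $\kappa$-theorem for these flows.

Every untwisted LST has a weight equal to $1$, since its blown-down base has a curve with $N_I=1$. Deleting these weights in part (b) bounds all the factors together:
\begin{equation}\label{eq:fission}
\kR^{\rm UV}-1\ \geq\ \sum_{p=1}^P\big(\kR^{(p)}-1\big).
\end{equation}
This is sharp. The LST of $N$ heterotic instantons in flat space has $\kR=N+1$, and separating the instantons into groups gives equality.

\medskip

\noindent\textbf{Remark.} We do not prove that every Higgs branch flow is geometric. A flow described by T-brane data is covered whenever its two quivers are also connected by a deformation of the above kind.

\section{T-duality classes in two families}\label{sec:class}

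Equal weights do not guarantee a T-duality either. The proof of Theorem \ref{thm:T} shows that a T-duality identifies the generic fibers as surfaces over the field $\mathbb K$ of convergent Laurent series in $t$. In two families this lets us find all dualities. In both, the answer involves the condition
\begin{equation}\label{eq:gcd}
kn=k'n',\qquad \gcd(k,n)=\gcd(k',n')
\end{equation}
on positive integers. By the Smith normal form, \eqref{eq:gcd} is equivalent to $\ZZ_k\oplus\ZZ_n\cong\ZZ_{k'}\oplus\ZZ_{n'}$, and also to the existence of an element of $GL_2(\ZZ)$ taking $k\ZZ\oplus n\ZZ$ to $k'\ZZ\oplus n'\ZZ$. That element acts on $(\CC^*)^2$ by monomials. With $\mathsf E_q=\CC^*/q^\ZZ$, it induces an isomorphism of families over the punctured disc,
\begin{equation}\label{eq:tate}
\mathsf E_{t^k}\times \mathsf E_{t^n}\ \cong\ \mathsf E_{t^{k'}}\times \mathsf E_{t^{n'}} .
\end{equation}

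\subsection{LSTs of type $\cK$}

Consider an untwisted geometry of type $\cK$ with $e=1$. Its blown-down base is a relatively minimal elliptic surface over $\Delta$ with a section, with generic fiber $\mathsf E_B$ and Kodaira fiber $\cK_B$. The canonical class of this surface is trivial, so the Weierstrass coefficients are holomorphic functions on it and depend only on $t$. They define a second elliptic curve $\mathsf E_F$ over $\mathbb K$, with Kodaira fiber $\cK_F$. The generic fiber of $X$ is $\mathsf E_F\times\mathsf E_B$. These are the doubly fibered models of \cite{BDHMRV,BOR}.

\begin{theorem}\label{thm:K}
If two such geometries are T-dual, then either $\{\cK_F,\cK_B\}=\{\cK'_F,\cK'_B\}$, or these pairs are $\{I_k,I_n\}$ and $\{I_{k'},I_{n'}\}$ with positive subscripts obeying \eqref{eq:gcd}.
\end{theorem}

\begin{proof}
After a translation, the duality is an isomorphism $\mathsf E_F\times\mathsf E_B\cong\mathsf E'_F\times\mathsf E'_B$ of abelian surfaces over $\mathbb K$. By Poincar\'e reducibility the factors on the two sides are isogenous in pairs. If $\mathsf E_F$ and $\mathsf E_B$ are not isogenous, the isomorphism has no off-diagonal terms. The factors are then isomorphic in pairs and we are in the first case.

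Otherwise all four curves are isogenous, and their monodromies are conjugate under rational matrices of positive determinant. By Kodaira's list of monodromies, the four types then agree except possibly for the positive subscripts of $I_n$ or $I_n^*$. A pair $\{I^*_k,I^*_n\}$ cannot occur: the Weierstrass coefficients would vanish to orders $(4,6)$ along a double component of $\cK_B$. For a pair $\{I_k,I_n\}$, let $T$ be the monodromy on $H^1(F,\ZZ)$. The torsion of $\mathrm{coker}(T-1)$ is $\ZZ_k\oplus\ZZ_n$, which gives \eqref{eq:gcd}.
\end{proof}

Both alternatives are known to occur. The first is the fiber-base exchange \cite{BDHMRV}, and the second is the duality of \cite{HIR,BHIR}. Among the pairs $\{I_k,I_n\}$, the need for \eqref{eq:gcd} was derived from 1-form symmetries in \cite{BOR}. Theorem \ref{thm:K} shows that there are no further dualities.

\medskip

\noindent\textbf{A question of Del Zotto and Ohmori.} It was noticed in \cite{DZO} that one M5 brane on $S^1$ times a $D_n$ singularity has the same $\rk$ and $\kR$ as the $(2,0)$ and $(1,1)$ LSTs of type $\fso(4n-6)$, and it was left open whether they are T-dual. Their weights also agree, being $1^4\,2^{2n-6}$. But the pairs of Kodaira fibers are $\{I^*_{n-4},I_1\}$ and $\{I^*_{2n-7},I_0\}$, so these geometries are not T-dual for any $n\geq4$.

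\subsection{Heterotic instantons probing $\CC^2/\ZZ_k$}

The K3 surface dual to the $E_8\times E_8$ string on a torus without Wilson lines is \cite{CCLM,CD}
\begin{equation}\label{eq:inose}
y^2=x^3-3a\,z^4x+z^5(z^2-2b\,z+d),
\end{equation}
where, in terms of Eisenstein series,
\begin{equation}
a=E_4(q_1)E_4(q_2),\qquad b=E_6(q_1)E_6(q_2),\qquad d=\prod_{i=1,2}\big(E_4(q_i)^3-E_6(q_i)^2\big).
\end{equation}
For $1\leq k<n$ we set $q_1=t^k$, $q_2=t^n$ and $N=k+n$. The discriminant is proportional to
\begin{equation}
z^{12}\,\big(z-2(b+a^{3/2})+d/z\big)\,\big(z-2(b-a^{3/2})+d/z\big).
\end{equation}
Here $b+a^{3/2}$ is a unit, $b-a^{3/2}=-864(q_1+q_2)+\cdots$ has order $k$ in $t$, and $d$ has order $N$.

Blow up $N$ times the point where $z=0$ meets the central fiber. This gives a chain $\Sigma^{(0)},\dots,\Sigma^{(N)}$ of type $1,2,\dots,2,1$, with coordinate $z/t^j$ on $\Sigma^{(j)}$. After the crepant rescaling of $x$ and $y$, the coefficient of $x$ vanishes only on the two non-compact $II^*$ curves, and no $(4,6)$ point remains. The fiber over $\Sigma^{(j)}$ is split of type $I_{\min(j,k,N-j)}$. We obtain the quiver
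\begin{equation}
[\fe_8]\ \ 1\ \ 2\ \ \overset{\fsu_2}{2}\ \ \overset{\fsu_3}{2}\ \cdots\ \overset{\fsu_k}{2}\ \cdots\ \overset{\fsu_k}{2}\ \cdots\ \overset{\fsu_3}{2}\ \ \overset{\fsu_2}{2}\ \ 2\ \ 1\ \ [\fe_8]
\end{equation}
of $N$ instantons on $\CC^2/\ZZ_k$ with trivial holonomy \cite{AM,DZO}. Its weights are $1^{kn+2}$. Let $X_{k,n}$ be a crepant terminal model of this Weierstrass model.

\begin{theorem}\label{thm:het}
The geometries $X_{k,n}$ and $X_{k',n'}$ are T-dual if and only if \eqref{eq:gcd} holds.
\end{theorem}

The proof, in appendix \ref{app:het}, carries \eqref{eq:tate} over to the K3 surfaces by the Shioda-Inose correspondence. The two numbers in \eqref{eq:gcd} are equivalent to the monodromy invariants of type III degenerations studied by Friedman and Scattone \cite{FS}.

Unlike the usual heterotic T-duality, these dualities change the orbifold. If $\gcd(k,N)=1$, then $N$ instantons on $\CC^2/\ZZ_k$ are T-dual to $k(N-k)+1$ instantons in flat space. The first example is $X_{2,3}\leftrightarrow X_{1,6}$:
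\begin{equation}
[\fe_8]\ 1\ 2\ \overset{\fsu_2}{2}\ \overset{\fsu_2}{2}\ 2\ 1\ [\fe_8]
\qquad\overset{T}{\longleftrightarrow}\qquad
[\fe_8]\ 1\ 2\ 2\ 2\ 2\ 2\ 2\ 1\ [\fe_8].
\end{equation}
By contrast, $X_{2,4}$ and $X_{1,8}$ have equal weights and are not T-dual.

\medskip

\noindent\textbf{Remark.} Monodromy, unlike the weights, can depend on more than the quiver: for instance $I_2$ and $III$ fibers both give $\fsu(2)$. The negative statements of this section therefore refer to the geometries specified. Section \ref{sec:counter} has no such restriction.

\section{Twisted T-dualities and weights}\label{sec:twist}

The first statement of Theorem \ref{thm:T} makes no use of a section, so it covers twisted T-dualities. It remains to read the weights off a twisted quiver.

A twist groups the tensor nodes into orbits $[I]$ and assigns to each orbit an affine algebra $\fg_I^{(q_I)}$, with Cartan matrix $C^{I}_{ab}$ and comarks $d^\vee_{I,b}$. The comarks form the primitive positive solution of $\sum_bC^I_{ab}d^\vee_{I,b}=0$. A trivial algebra has one node, with $C^I=0$ and $d^\vee=1$. The pairing between wrapped and unwrapped strings is $\eta_{\rm tw}^{[I][J]}=\sum_{I\in[I]}\eta^{IJ}$. Its primitive positive right null vector $N^{\rm tw}_{[I]}$ defines the twisted structure constant $\kR^{\rm tw}=\sum_{[I]}N^{\rm tw}_{[I]}h^\vee_{\fg_I}$ of \cite{DZO}.

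We take the geometric dictionary from \cite{BJKTV} and \cite[section 2.2]{Bhardwaj}. There is one surface $S_{[I],a}$ for each affine node, and there are compact curves $\ell_{[I],a}$ and $\sigma_{[I]}$ with
\begin{equation}\label{eq:dict}
-\ell_{[I],a}\cdot S_{[J],b}=\delta_{[I][J]}\,C^I_{ab},\qquad
-\sigma_{[I]}\cdot\sum_b d^\vee_{J,b}\,S_{[J],b}=\eta_{\rm tw}^{[I][J]} .
\end{equation}
The divisor $D=\sum m_{[J],b}S_{[J],b}$ has zero intersection with all these curves, since a multiple of it is a fiber. The first relation forces $m_{[J],b}=c_{[J]}d^\vee_{J,b}$ with integers $c_{[J]}$. The second forces $c$ to be a right null vector of $\eta_{\rm tw}$, and $c$ is primitive because $D$ is. The comarks of $\fg^{(q)}$ add up to $h^\vee_\fg$ for every $q$ \cite[section 6.1]{Kac}. Hence
\begin{equation}
\mathbf m=\{N^{\rm tw}_{[I]}\,d^\vee_{I,a}\}_{[I],a},\qquad \kR^{\rm tw}=\sum_im_i .
\end{equation}
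Together with Theorem \ref{thm:T}, this proves the matching of $\kR^{\rm tw}$ proposed in \cite{DZO} and refines it to the whole list.

For example, folding the $(2,0)$ LST of type $\fe_7$ gives $N^{\rm tw}=(2,3,2,1,1)$ \cite{DZO}. These are the comarks of $\ff_4$, the gauge algebra of its proposed dual. With eight supercharges, $\fg_2$ on a $0$-curve is dual to $\fsu(4)^{(2)}$ on a $0$-curve \cite{Bhardwaj}, and both have weights $1^2\,2$.

\medskip

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Twisted geometries are often given only as neighborhoods of glued surfaces, with no map to $\Delta$. For the matching it is enough that $D$ has zero intersection with all compact curves. Then $D$ is pulled back from the base of any flopping contraction, so its strict transform has the same property, and \eqref{eq:dict} applies in both duality frames.
\item The relations \eqref{eq:dict} say nothing about gravitational couplings. We have proved the matching of $\kP$ only for untwisted dualities.
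\end{enumerate}

\appendix

\section{Proof that the weights are monotonic}\label{app:higgs}

We prove Theorem \ref{thm:higgs} by specializing the infrared divisors to $s=0$. We shrink the base around $(t,s)=(0,0)$ whenever necessary. A finite base change in $s$ does not alter the threefolds $Y_s$. We may therefore assume that the $t_p(s)$ are single valued, and that monodromy in $s$ does not permute the components of the infrared fibers.

\medskip

\noindent\textbf{Step 1: a model for the whole family.} We use the standard device of taking a terminal model of the total space. Three results are needed.
\begin{itemize}
\item If a Cartier divisor $Y_0$ in a normal Gorenstein variety $\cY$ is klt, then $(\cY,Y_0)$ is plt near $Y_0$, meaning that all exceptional divisors have discrepancy $>-1$ \cite[Theorem 5.50]{KM}.
\item The reduced boundary of a plt pair is normal \cite[Proposition 5.51]{KM}.
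\item A variety with canonical singularities has a projective crepant birational morphism from a $\QQ$-factorial terminal variety \cite[Corollary 1.4.3]{BCHM}.
\end{itemize}
Our $Y_0$ is canonical and Gorenstein, so $\cY$ is normal and Gorenstein near it, and $(\cY,Y_0)$ is plt. The discrepancies of this pair are integers, hence non-negative for exceptional divisors. In particular $\cY$ is canonical. Let $\cX\to\cY$ be a $\QQ$-factorial crepant terminal model.

An exceptional divisor $E$ of $\cX\to\cY$ has discrepancy $-\mathrm{ord}_E(s)$ for the pair $(\cY,Y_0)$, so $\mathrm{ord}_E(s)=0$. Thus the divisor $\cX_0=\{s=0\}$ is the strict transform of $Y_0$. The pair $(\cX,\cX_0)$ is plt, so $\cX_0$ is normal, and by adjunction $\cX_0\to Y_0$ is crepant.

Every prime divisor of $\cX_0$ then has discrepancy zero over $Y_0$, and so also appears on the terminal model $X$. The order of vanishing of $t$ along a divisor does not depend on the model. Since $e=1$, the central fiber of $\cX_0$ is
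\begin{equation}\label{eq:uv}
\mathrm{div}(t)|_{\cX_0}=\sum_{j\in J}m_jS_j
\end{equation}
for a non-empty subset $J$ of the ultraviolet components. For general $s$, the threefold $\cX_s$ is a crepant terminal model of $Y_s$, so it computes the infrared weights.

\medskip

\noindent\textbf{Step 2: specialization.} On $\cX$ write
\begin{equation}\label{eq:ir}
\mathrm{div}\big(t-t_p(s)\big)=\sum_i\mu_{p,i}\,\cE_{p,i}.
\end{equation}
No $\cE_{p,i}$ equals $\cX_0$, so after shrinking each is projective and flat over $B$. Its general fiber is one component $E_{p,i}$ of the $p$-th infrared fiber, and $\mu_{p,i}$ is a positive integer multiple of $m_{p,i}$.

Because $\cX_0$ is a normal Cartier divisor, $\cX$ is smooth at the general point of each $S_j$. Hence $\cE_{p,i}|_{\cX_0}=\sum_ja_{p,i}^jS_j$ with non-negative \emph{integers} $a^j_{p,i}$. Restricting \eqref{eq:ir} to $\cX_0$ and comparing with \eqref{eq:uv} gives $m_j=\sum_i\mu_{p,i}\,a^j_{p,i}$ for every $p$ and every $j\in J$. In particular
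\begin{equation}\label{eq:dom}
a^j_{p,i}\neq0\quad\Longrightarrow\quad m_j\geq m_{p,i}.
\end{equation}

\medskip

\noindent\textbf{Step 3: linear independence.} Regard $a_{p,i}$ and $m$ as vectors in $\QQ^J$. We claim that a relation
\begin{equation}\label{eq:rel}
\sum_{p,i}c_{p,i}\,a_{p,i}=c\,m
\end{equation}
forces $(c_{p,i})_i$ to be proportional to $(\mu_{p,i})_i$ for each $p$.

Let $\mathcal D=\sum c_{p,i}\cE_{p,i}$, which is $\QQ$-Cartier, and let $H$ be ample on $\cX$ over $\Delta\times B$. By \eqref{eq:rel}, $\mathcal D$ restricts to $c\,\mathrm{div}(t)$ on $\cX_0$, so it is numerically trivial on the fiber over $(0,0)$. The intersection number $\mathcal D\cdot H\cdot(\cE_{p,i})_s$ is independent of $s$ by flatness, and it vanishes at $s=0$.

Now fix $p$ and a general $s$, drop the index $p$, and set $Q_{il}=E_i\cdot E_l\cdot H$ on $\cX_s$. The fibers over different $t_p(s)$ are disjoint, so we have shown that $\sum_lQ_{il}c_l=0$. Also $\sum_lQ_{il}\mu_l=0$, since $\sum_l\mu_lE_l$ is a fiber. These two relations give the identity behind Zariski's lemma,
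\begin{equation}
0=\sum_{i,l}c_ic_lQ_{il}=-\sum_{i<l}\mu_i\mu_l\,Q_{il}\Big(\frac{c_i}{\mu_i}-\frac{c_l}{\mu_l}\Big)^2 .
\end{equation}
For $i\neq l$ we have $Q_{il}\geq0$. The inequality is strict when $E_i$ and $E_l$ meet, because $\QQ$-Cartier divisors in a threefold meet along curves. The fiber is connected, so $c_i/\mu_i$ is constant. This proves the claim.

Two consequences follow. For fixed $p$, the vectors $\{a_{p,i}\}_i$ are independent: a relation must have $c_{p,i}=\lambda\mu_{p,i}$, and then $\lambda m=0$. Next, delete one index $i_p$ for each $p$. The remaining $a_{p,i}$ together with $m$ are independent, because a vector $(c_{p,i})_i$ that is proportional to $(\mu_{p,i})_i$ and vanishes at $i_p$ is zero.

\medskip

\noindent\textbf{Step 4: matching.} Take either independent set as the rows of a matrix with columns indexed by $J$. Some maximal minor is non-zero, so some term in its expansion is non-zero. That term assigns distinct columns to the rows, with a non-zero entry in each chosen position. By \eqref{eq:dom} this assignment is the injection required in (a) or (b). In case (b) it misses the column assigned to the row $m$. \qed

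\section{Proof of the heterotic classification}\label{app:het}

Let $F_t$ be the K3 fiber of $X_{k,n}$, and let $U$ be the hyperbolic plane.

\begin{lemma}
Over a small punctured disc there is an isometry of integral variations of Hodge structure
\begin{equation}\label{eq:vhs}
H^2(F_t,\ZZ)\cong E_8(-1)^{\oplus2}\oplus H^2(\mathsf E_{t^k}\times\mathsf E_{t^n},\ZZ),
\end{equation}
where the first summand is constant and of type $(1,1)$.
\end{lemma}

\begin{proof}
Rescaling turns \eqref{eq:inose} into Inose's equation
\begin{equation}
y^2=x^3-3\alpha x+z+z^{-1}-2\beta,\qquad \alpha^3=J_1J_2,\qquad\beta^2=(1-J_1)(1-J_2),
\end{equation}
where $J_i=j(\mathsf E_{q_i})/1728$. Let $V$ be the set of small non-zero $(q_1,q_2)$ with $q_1\neq q_2$. Over $V$ the singular fibers are two of type $II^*$ and four of type $I_1$, so the minimal resolutions form a smooth family of K3 surfaces. The section and the fiber components span a constant unimodular lattice $U\oplus E_8(-1)^{\oplus2}$. Call its orthogonal complement $\mathbb V$, and set $\mathbb W=H^1(\mathsf E_{q_1},\ZZ)\otimes H^1(\mathsf E_{q_2},\ZZ)$.

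The theorem of Shioda and Inose \cite{SI,Inose}, see also \cite{CD,KK}, says that the transcendental lattice of this K3 surface is Hodge isometric to that of $\mathsf E_{q_1}\times\mathsf E_{q_2}$. For non-isogenous curves these lattices are $\mathbb V$ and $\mathbb W$. On the universal cover of $V$ there are countably many flat isometries $\mathbb V\to\mathbb W$, and each respects the Hodge structures on a closed analytic subset. By Baire's theorem one of them does so everywhere. It is unique up to sign, since the only Hodge isometries of a very general $\mathbb W$ are $\pm1$. Along the curve $(t^k,t^n)$, the monodromy of $\mathbb V$ is therefore $\pm$ that of $\mathbb W$, and the latter is unipotent.

To fix the sign it suffices to find a non-zero invariant vector in $\mathbb V$. Put $x=z^2\xi$ and $y=z^3\upsilon$. Near $|z|=1$ the family is smooth also at $t=0$, where it becomes $\upsilon^2=\xi^3-3\xi-2+z$. This curve is singular only for $z=0$ and $z=4$. The cycle that vanishes at the node over $z=0$ sweeps out a torus over $|z|=1$. By Cauchy's formula, the period of the holomorphic form $\frac{dz}{z}\wedge\frac{d\xi}{\upsilon}$ on this torus is $2\pi i$ times the period of $d\xi/\upsilon$ around the node, which is non-zero. The torus persists for all small $t$. It gives an invariant class with non-zero period, and hence with non-zero component in $\mathbb V$.

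So $\mathbb V\cong\mathbb W$ over the punctured disc. Since $H^2(\mathsf E_{q_1}\times\mathsf E_{q_2},\ZZ)=U\oplus\mathbb W$, this proves \eqref{eq:vhs}.
\end{proof}

\noindent\textbf{Necessity.} Theorem \ref{thm:T} gives $kn=k'n'$. A T-duality also identifies the two families over a punctured disc, so it conjugates their monodromies $T$ on $H^2(F_t,\ZZ)$. By the lemma, $T$ is trivial on $U\oplus E_8(-1)^{\oplus2}$, and on $\mathbb W$ it equals
\begin{equation}
\begin{pmatrix}1&k\\0&1\end{pmatrix}\otimes\begin{pmatrix}1&n\\0&1\end{pmatrix}.
\end{equation}
The non-zero entries of $T-1$ are $k$, $n$ and $kn$. The largest integer dividing $T-1$ is thus $\gcd(k,n)$, and it is invariant under conjugation.

\medskip

\noindent\textbf{Sufficiency.} Assume \eqref{eq:gcd}. Combining \eqref{eq:tate} and \eqref{eq:vhs} gives a flat, single valued Hodge isometry $\psi\colon H^2(F'_t,\ZZ)\to H^2(F_t,\ZZ)$.

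The monodromy acts with finite order on the N\'eron-Severi lattice of a very general fiber, because it fixes an ample class. It is also unipotent, so it acts trivially there. Reflections in $(-2)$-classes of this lattice are therefore single valued Hodge isometries of the whole family. For all very general $t$ the ample cone is the same Weyl chamber, namely the one containing a fixed relatively ample class. Composing $\psi$ with reflections and a sign, we may assume that it takes the ample cone to the ample cone for all very general $t$.

The Torelli theorem states that a Hodge isometry between K3 surfaces that takes an ample class to an ample class is induced by a unique isomorphism \cite{Huy}. We obtain an isomorphism $F_t\cong F'_t$ inducing $\psi$ for every very general $t$.

The graphs of these isomorphisms are points of the relative Hilbert scheme of $X_{k,n}\times_\Delta X_{k',n'}$. This space has countably many irreducible components, each proper over $\Delta$, so one component $Z$ contains uncountably many of the graphs. The points of $Z$ over $t\neq0$ that are graphs of isomorphisms form a dense Zariski open set, which is connected. All of them induce $\psi$, since $\psi$ is flat and single valued. By uniqueness there is at most one over each $t$, so $Z\to\Delta$ is bimeromorphic. The universal family over $Z$ then defines a bimeromorphic map $X_{k,n}\dashrightarrow X_{k',n'}$ over $\Delta$. As recalled in section \ref{sec:review}, such a map is a T-duality. \qed

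\begin{thebibliography}{99}
\small
\bibitem{Seiberg} N.~Seiberg, \emph{New theories in six dimensions and matrix description of M-theory on $T^5$ and $T^5/\ZZ_2$}, hep-th/9705221.
\bibitem{BDHMRV} L.~Bhardwaj, M.~Del Zotto, J.~J.~Heckman, D.~R.~Morrison, T.~Rudelius and C.~Vafa, \emph{F-theory and the classification of little strings}, arXiv:1511.05565.
\bibitem{AM} P.~S.~Aspinwall and D.~R.~Morrison, \emph{Point-like instantons on K3 orbifolds}, hep-th/9705104.
\bibitem{DZO} M.~Del Zotto and K.~Ohmori, \emph{2-group symmetries of 6d little string theories and T-duality}, Ann.\ Henri Poincar\'e \textbf{22} (2021) 2451, arXiv:2009.03489.
\bibitem{CDI} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, \emph{2-group global symmetries and anomalies in six-dimensional quantum field theories}, arXiv:2009.00138.
\bibitem{DLO1} M.~Del Zotto, M.~Liu and P.-K.~Oehlmann, \emph{Back to heterotic strings on ALE spaces: Part I}, arXiv:2209.10551.
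\bibitem{DLO2} M.~Del Zotto, M.~Liu and P.-K.~Oehlmann, \emph{Back to heterotic strings on ALE spaces: Part II}, arXiv:2212.05311.
\bibitem{AOR1} H.~Ahmed, P.-K.~Oehlmann and F.~Ruehle, \emph{T-duality and flavor symmetries in little string theories}, arXiv:2311.02168.
\bibitem{BOR} F.~Baume, P.-K.~Oehlmann and F.~Ruehle, \emph{Bounds and dualities of Type II little string theories}, arXiv:2405.03877.
\bibitem{AOR2} H.~Ahmed, P.-K.~Oehlmann and F.~Ruehle, \emph{A twist on heterotic little string duality}, arXiv:2411.05313.
\bibitem{ABO} H.~Ahmed, F.~Baume and P.-K.~Oehlmann, \emph{The weight of $\mathrm{Spin}(32)/\ZZ_2$ little strings: T-duality and Hasse diagrams}, arXiv:2510.24842.
\bibitem{LM} C.~Lawrie and L.~Mansi, \emph{The Higgs branch of heterotic LSTs: Hasse diagrams and generalized symmetries}, arXiv:2312.05306.
\bibitem{HIR} S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Dual little strings from F-theory and flop transitions}, arXiv:1610.07916.
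\bibitem{BHIR} B.~Bastian, S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Triality in little string theories}, arXiv:1711.07921.
\bibitem{Kollar} J.~Koll\'ar, \emph{Flops}, Nagoya Math.\ J.\ \textbf{113} (1989) 15.
\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{Tate} M.~Bershadsky, K.~Intriligator, S.~Kachru, D.~R.~Morrison, V.~Sadov and C.~Vafa, \emph{Geometric singularities and enhanced gauge symmetries}, hep-th/9605200.
\bibitem{BI} J.~D.~Blum and K.~Intriligator, \emph{New phases of string theory and 6d RG fixed points via branes at orbifold singularities}, hep-th/9705044.
\bibitem{BSN} L.~Bhardwaj and S.~Sch\"afer-Nameki, \emph{Higher-form symmetries of 6d and 5d theories}, arXiv:2008.09600.
\bibitem{CCLM} G.~Lopes Cardoso, G.~Curio, D.~L\"ust and T.~Mohaupt, \emph{On the duality between the heterotic string and F-theory in 8 dimensions}, hep-th/9609111.
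\bibitem{CD} A.~Clingher and C.~F.~Doran, \emph{Modular invariants for lattice polarized K3 surfaces}, Michigan Math.\ J.\ \textbf{55} (2007) 355.
\bibitem{FS} R.~Friedman and F.~Scattone, \emph{Type III degenerations of K3 surfaces}, Invent.\ Math.\ \textbf{83} (1986) 1.
\bibitem{BJKTV} L.~Bhardwaj, P.~Jefferson, H.-C.~Kim, H.-C.~Tarazi and C.~Vafa, \emph{Twisted circle compactifications of 6d SCFTs}, arXiv:1909.11666.
\bibitem{Bhardwaj} L.~Bhardwaj, \emph{Discovering T-dualities of little string theories}, arXiv:2209.10548.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J.\ Amer.\ Math.\ Soc.\ \textbf{23} (2010) 405.
\bibitem{SI} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 119.
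\bibitem{Inose} H.~Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, in Proc.\ Int.\ Symp.\ on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 495.
\bibitem{KK} A.~Kumar and M.~Kuwata, \emph{Elliptic K3 surfaces associated with the product of two elliptic curves: Mordell-Weil lattices and their fields of definition}, arXiv:1409.2931.
\bibitem{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\end{thebibliography}

\end{document}
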